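\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{The Size of Optimal $(m,n,4,2)$ Optical Orthogonal\\ Signature Pattern Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Optical orthogonal signature pattern codes (OOSPCs) are used to multiplex images in optical networks. The size of an optimal $(m,n,4,2)$-OOSPC has been known only asymptotically and for special families of parameters. In this paper, we determine it exactly for all $m$ and $n$ with $mn$ sufficiently large. It is the Johnson bound minus $0$, $1$ or $2$, according to explicit congruence conditions. The upper bound holds for all $m$ and $n$, and improves the bound of Chen, Ji and Li for two infinite classes. The codes come from a characterization of the sparse leaves of strictly $\ZZ_m\times\ZZ_n$-invariant packing quadruple systems. As a consequence, cyclic, strictly cyclic and rotational Steiner quadruple systems exist for all sufficiently large admissible orders.

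\medskip
\noindent{\bf Keywords}: Absorber, cyclic Steiner quadruple system, optical orthogonal code, optical orthogonal signature pattern code, packing design.
\end{abstract}

\section{Introduction}

In spatial optical code division multiple access, several users send images through one multicore fiber, and each encodes its pixels with its own $(0,1)$-matrix \cite{Kitayama}. A receiver can separate the users when every matrix correlates weakly with its own shifts and with all shifts of the others. Identifying a matrix with the set of positions of its ones leads to the following definition.

An $(m,n,w,\lambda)$ {\em optical orthogonal signature pattern code} (OOSPC) is a family of $w$-subsets of $\ZZ_m\times\ZZ_n$, called codewords, such that
$$|X\cap(Y+g)|\leq\lambda$$
for all codewords $X,Y$ and all $g\in\ZZ_m\times\ZZ_n$, unless $X=Y$ and $g=0$. For $m=1$ it is an $(n,w,\lambda)$ {\em optical orthogonal code} (OOC). Write $\Theta(m,n,w,\lambda)$ for the maximum number of codewords, and call a code of that size {\em optimal}. For $w=4$, $\lambda=2$ and $v=mn$, the Johnson bound \cite{Johnson} reads
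\begin{equation}\label{johnson}
\Theta(m,n,4,2)\leq J=J(m,n,4,2)=
\begin{cases}
\lfloor (v-1)(v-2)/24\rfloor, & v\ \text{even},\\
\lfloor (v-1)(v-3)/24\rfloor, & v\ \text{odd}.
\end{cases}
\end{equation}

Sawa \cite{Sawa} constructed optimal $(m,n,4,2)$-OOSPCs from $S$-cyclic Steiner quadruple systems (SQSs), and proved that $\Theta\leq J-1$ when $24\mid mn$. Chen, Ji and Li \cite{CJL} proved the same bound when $3\mid\gcd(m,n)$ and $mn\equiv18,36\pmod{72}$. They also obtained many infinite families of optimal codes from $S$-cyclic and rotational SQSs; see \cite{CJL2} for further families and \cite{FCJ} for OOCs. These families restrict the prime factors of $m$ and $n$. Recently, Liu and Feng \cite{LF} settled the existence of $S$-cyclic SQSs. This removes the numerical bounds on the primes in the families built from such systems, but the order of an $S$-cyclic SQS has no prime factor congruent to $3$ modulo $4$. As noted in \cite{LF}, the existence of cyclic and strictly cyclic SQSs has remained open even within a single admissible congruence class. For general parameters, Chee \cite{Chee} proved that the Johnson bound is attained asymptotically; in our case this says $\Theta=(1-o(1))J$.

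In this paper, we find the exact value for all but finitely many pairs $(m,n)$. Define $\mu(m,n)$ by the first line that applies:
$$
\mu(m,n)=\begin{cases}
2, & 6\mid\gcd(m,n),\ 8\mid mn\ \text{and}\ 432\nmid mn;\\
1, & 24\mid mn;\\
1, & 3\mid\gcd(m,n),\ 2\mid mn\ \text{and}\ mn\not\equiv54\pmod{216};\\
0, & \text{otherwise}.
\end{cases}
$$

\begin{theorem}\label{main}
For all $m,n$ we have $\Theta(m,n,4,2)\leq J(m,n,4,2)-\mu(m,n)$. There is an absolute constant $v_0$ such that equality holds whenever $mn\geq v_0$.
\end{theorem}

The existence proof follows the plan developed for designs without prescribed automorphisms by Keevash \cite{Keevash,Keevash2}, Glock, K\"uhn, Lo and Osthus \cite{GKLO}, and Delcourt and Postle \cite{DP}: set aside a reserve and absorbers, cover almost everything else, and absorb what is left. Pairing a triple orbit with its negative goes back to Fitting and K\"ohler \cite{Kohler}, and almost perfect matchings of orbits are used in \cite{Chee}. The main new steps are to identify all divisibility conditions imposed by the group, and to construct absorbers which use no difference too often.

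Section 2 derives the divisibility conditions and the upper bound. Section 3 constructs signed decompositions with well spread differences, and Section 4 turns them into absorbers. Section 5 shows that the divisibility conditions are sufficient for every sparse leave. In Section 6 we exhibit smallest leaves, prove Theorem \ref{main}, and deduce the results on SQSs. Section 7 contains a summary in Table I. Two longer proofs are given in the appendices.

\section{Combinatorial characterization}

In this section, we express an OOSPC in terms of triple orbits, determine the linear conditions on its leave, and deduce the upper bound.

Throughout, $G=\ZZ_m\times\ZZ_n$ and $v=mn$. Replacing $m,n$ by their greatest common divisor and least common multiple, {\em we assume that $m\mid n$}. Put $G[k]=\{x\in G:kx=0\}$. Let $s$ be the number of subgroups of order $3$, so $s=0$ if $3\nmid v$, $s=4$ if $3\mid m$, and $s=1$ otherwise. All implied constants are absolute.

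Let $A$ be any abelian group. Denote by $[x_1,\ldots,x_k]$ the orbit under translation of a multiset of $k$ points of $A$. The orbit is {\em proper} if the points are distinct. Its {\em sides} are the $\binom k2$ pairs $\pm(x_i-x_j)$, $i<j$. Let $C_k(A)$ be the free abelian group on these orbits. We view a {\em chain} $W\in C_k(A)$ as a list of $|W|$ signed {\em terms}, where $|W|$ is the sum of the absolute values of its coefficients. A finite set of orbits is identified with its sum. Define $\partial:C_4(A)\to C_3(A)$ by
$$\partial[x_1,x_2,x_3,x_4]=[x_2,x_3,x_4]+[x_1,x_3,x_4]+[x_1,x_2,x_4]+[x_1,x_2,x_3].$$
If $Z=\partial\Phi$, then $Z$ is {\em divisible} and $\Phi$ is a {\em filling} of $Z$. A filling is {\em proper} if all its terms are proper.

Write $\overline W$ for the image of $W$ under $x\mapsto-x$, and call $W$ {\em symmetric} if $\overline W=W$. Put $e(a)=[0,0,a]$ and $f(a,b)=[0,a,a+b]$. The $e(a)$ are the improper triple orbits, $\overline{f(a,b)}=f(b,a)$, and
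\begin{align}
\partial[0,a,a+b,a+b+c]&=f(a,b)+f(a+b,c)+f(a,b+c)+f(b,c),\label{cocycle}\\
\partial[0,0,a,b]&=e(a)+e(b)+2[0,a,b].\label{double}
\end{align}
For a triple orbit $T$, let $\deg_T(d)$ be the number of its sides equal to $\pm d$, and let $\sigma([x,y,z])=x+y+z\in A/3A$. Extend both linearly to $C_3(A)$. We call $\pm d\neq0$ an {\em odd side} of $W$ if $\deg_W(d)$ is odd.

Let $\T$ be the set of proper triple orbits of $G$ of length $v$. The only triples in shorter orbits are the cosets of subgroups of order $3$, so
$$|\T|=\frac{(v-1)(v-2)-2s}{6}.$$
An orbit in $\T$ with a repeated side has the form $f(x,x)$. Its only odd side is $\pm2x$, and $\sigma(f(x,x))=0$. A reflection preserving a triple fixes one or three of its points. Hence an orbit in $\T$ is symmetric if and only if it has the form $f(x,x)$ or contains a triple of $G[2]$.

A subset of $\T$ is {\em decomposable} if it has a filling with nonnegative coefficients. The correlation properties say that no triple lies in two translates of codewords. Thus the correspondence between OOSPCs and strictly invariant packings \cite{Sawa} takes the following form.

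\begin{lemma}\label{equiv}
An $(m,n,4,2)$-OOSPC of size $u$ exists if and only if $\T\setminus L$ is decomposable for some $L\subseteq\T$ with $|L|=|\T|-4u$.
\end{lemma}

We call $L$ the {\em leave}. An {\em invariant two-graph} on $A$ is a homomorphism $\phi:C_3(A)\to\ZZ_2$ which vanishes on all divisible chains and all improper orbits. The next lemma is an invariant version of the integral design theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson} for quadruples.

\begin{lemma}\label{lattice}
A chain $Z\in C_3(A)$ is divisible if and only if its coefficient sum is a multiple of $4$, $\sigma(Z)=0$, and $\phi(Z)=0$ for every invariant two-graph $\phi$.
\end{lemma}

\proof Necessity is clear. For sufficiency, let $\chi:C_3(A)\to\mathbb Q/\ZZ$ be a homomorphism vanishing on divisible chains. Since characters separate the elements of an abelian group, it is enough to prove $\chi(Z)=0$.

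By (\ref{double}), $4\chi(e(0))=0$. Subtracting the constant $\chi(e(0))$ from the value of every orbit, we may assume that $\chi(e(0))=0$. Put $\psi(a)=\chi(e(a))$. Then (\ref{double}) gives $3\psi=0$ and $-2\chi([0,a,b])=\psi(a)+\psi(b)$, so $6\chi=0$. Hence $3\chi$, with values in $\frac12\ZZ/\ZZ$, is an invariant two-graph, and $3\chi(Z)=0$. Since $[0,a,b]=[0,-a,b-a]$, we have $\psi(a)+\psi(b)=\psi(-a)+\psi(b-a)$. Taking $b=a$ gives $\psi(-a)=2\psi(a)$, and therefore $\psi(b-a)=\psi(b)-\psi(a)$. So $\psi$ is a homomorphism on $A/3A$, and $-2\chi(Z)=\psi(\sigma(Z))=0$. \qed

We describe the two-graphs through central extensions; compare \cite{Cameron}.

\begin{lemma}\label{twograph}
Let $\phi$ be an invariant two-graph on $A$. Then $\beta_\phi(a,b)=\phi(f(a,b)+f(b,a))$ is alternating and biadditive. If $\beta_\phi=0$, then $\phi$ vanishes on every chain without odd sides.
\end{lemma}

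\proof By (\ref{cocycle}), the rule $(a,i)(b,j)=(a+b,i+j+\phi(f(a,b)))$ makes $A\times\ZZ_2$ a central extension $E$ of $A$. Its commutator map is $\beta_\phi$, which proves the first claim. Suppose that $E$ is abelian. The element $(0,1)$ is not a square, because $f(a,a)$ is improper when $2a=0$. Hence some homomorphism $E\to\ZZ_2$ is nonzero at $(0,1)$. If $\kappa(a)$ is its value at $(a,0)$, then $\phi(f(a,b))=\kappa(a)+\kappa(b)+\kappa(a+b)$. Also $\kappa(0)=0$, and $\kappa(-a)=\kappa(a)$ since $f(a,-a)$ is improper. Thus $\phi(T)$ is the sum of $\kappa$ over the sides of $T$. \qed

On $P=\ZZ_2\times\ZZ_4$, let $\kappa$ be the indicator function of $(1,1)$ and put
$$c(a,b)=a_1b_2+\kappa(a)+\kappa(b)+\kappa(a+b)\in\ZZ_2 .$$
Then $c(a,b)+c(a+b,a')+c(a,b+a')+c(b,a')=0$ and $c(a,0)=c(0,a)=c(a,-a)=0$. So the function $(x,y,z)\mapsto c(y-x,z-y)$ vanishes when two arguments agree, and sums to zero over the four subsequences of length three of any sequence of four points. The sequences $(x,y,x,z)$ and $(x,y,z,y)$ show that it is independent of the order of its arguments. Hence $\phi_0(f(a,b))=c(a,b)$ defines an invariant two-graph, with $\beta_{\phi_0}(a,b)=a_1b_2+a_2b_1$. If $2\mid m$ and $4\mid n$, we define $\phi_0$ on $G$ through the reduction $G\to P$. For all other $G$ we put $\phi_0=0$.

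\begin{theorem}\label{criterion}
A chain $Z\in C_3(G)$ is divisible if and only if its coefficient sum is a multiple of $4$, it has no odd side, $\sigma(Z)=0$ and $\phi_0(Z)=0$.
\end{theorem}

\proof For $d\neq0$ the map $W\mapsto\deg_W(d)\bmod2$ is an invariant two-graph, so the conditions are necessary. Conversely, let $\phi$ be an invariant two-graph. Then $\beta_\phi$ is an alternating form on $G/2G$. If $m$ is odd, this space has dimension at most one and $\beta_\phi=0$. If $m\equiv n\equiv2\pmod4$, it is spanned by two involutions $h_1,h_2$, and $\beta_\phi=0$ because $f(h_1,h_2)$ is symmetric. Otherwise $\beta_{\phi_0}$ is the only nonzero alternating form. So Lemma \ref{twograph} applies to $\phi$ or to $\phi+\phi_0$, and gives $\phi(Z)=0$. Now use Lemma \ref{lattice}. \qed

When $4\mid v$, let $I\in\T$ be the orbit of the four triples in a subgroup of order $4$. We take the subgroup $G[2]$ if $m$ is even, and the subgroup generated by $q=(0,n/4)$ if $m$ is odd. The odd sides of $I$ are exactly the involutions of $G$, and $\sigma(I)=0$.

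\begin{corollary}\label{leave}
For $L\subseteq\T$, the set $\T\setminus L$ is divisible if and only if the following hold.
\begin{itemize}
\item[\rm(L1)] $|L|\equiv|\T|\pmod4$.
\item[\rm(L2)] If $v$ is odd, the odd sides of $L$ are the $\pm d$ with $3d\neq0$. If $v$ is even, they are the $\pm d$ of order $3$, together with the involutions when $4\mid v$.
\item[\rm(L3)] $\sigma(L)=0$.
\item[\rm(L4)] If $2\mid m$ and $8\mid v$, then $\phi_0(L)\equiv\phi_0(I)+v/8\pmod2$.
\end{itemize}
\end{corollary}

\proof We evaluate the invariants of Theorem \ref{criterion} on $\T$. For $d\neq0$, counting the triples through pairs with difference $\pm d$ gives $\deg_\T(d)=(v-2)/2$ if $d$ has order $2$, $v-3$ if $d$ has order $3$, and $v-2$ otherwise. Since $\overline\T=\T$, we have $\sigma(\T)=-\sigma(\T)$, so $\sigma(\T)=0$.

The hypothesis of (L4) is equivalent to $2\mid m$ and $4\mid n$. In this case each of the seven proper triple orbits of $P$ is the image of exactly $(v/8)^2$ members of $\T$. If $16\mid v$, this gives $\phi_0(\T)=0$; also $\phi_0(I)=0$, as the kernel of $G\to P$ contains an involution. If $v/8$ is odd, the image of $I$ is one of the seven orbits. With $a=(0,1)$ and $b=(1,1)$, the others are $f(a,a)$, $f(b,b)$, and the pairs $f(a,h),f(h,a)$ for $h=(1,0)$ and $h=(1,2)$. They contribute $0+1+1+1$, so $\phi_0(\T)=\phi_0(I)+1$. \qed

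The bounds in \cite{Sawa,CJL} follow from (L1) and (L2). The other two conditions give more.

\begin{theorem}\label{upper}
For all $m,n$, we have $\Theta(m,n,4,2)\leq J-\mu(m,n)$.
\end{theorem}

\proof By (\ref{johnson}) we may assume that $v$ is even. The leave $L$ of a code of size $J-i$ satisfies (L1)--(L4) and has $\ell+4i$ orbits, where $\ell=|\T|-4J$ is given by
\begin{equation}\label{ell}
\begin{array}{c|rrrr}
v\bmod8 & 0&2&4&6\\ \hline
s=0 & 3&0&1&2\\
s=1 & 0&1&2&3\\
s=4 & -1&0&1&2
\end{array}
\end{equation}
By (L2), $|L|\geq1$ if $s=1$ and $|L|\geq2$ if $s=4$. This proves the bound except for two claims, both with $s=4$: if $v\equiv6\pmod8$ and $|L|=2$, then $27\mid v$; and if $2\mid m$, $8\mid v$ and $|L|=3$, then $432\mid v$.

In both cases some orbit of $L$ has two different sides of order $3$. It is $f(t_1,t_2)$ for a basis $t_1,t_2$ of $G[3]$. The only side of order $3$ which it misses is $\pm t$, where $t=t_2-t_1$, and $\sigma(f(t_1,t_2))=t+3G$. In the second case, one of the other two orbits has two different involutions as sides, so it is $I$. In both cases the last orbit has $\pm t$ as its only odd side, so it is $f(x,x)$ with $2x=\pm t$. Now (L3) gives $t\in3G$. Hence $9\mid n$ and $27\mid v$. In the second case, $f(t_1,t_2)$ and $f(x,x)$ have improper images in $P$. So $\phi_0(L)=\phi_0(I)$, and (L4) gives $16\mid v$. \qed

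\begin{example}
We have $\Theta(3,42,4,2)\leq644$ and $\Theta(6,12,4,2)\leq205$. The bounds in {\rm\cite{CJL}} are $645$ and $206$.
\end{example}

\section{Constructions of fillings with small load}

In this section, we construct proper fillings in which no side is frequent. From now on, $v$ is assumed to be sufficiently large.

The {\em load} of a list of orbits is the largest number of its members having a common side. The load of a chain, or of a family of chains, is that of the list of all its terms. Over $G$, a list of load $D$ has at most $Dv$ members. The next two statements are proved in Appendices A and B.

\begin{lemma}\label{short}
Every divisible $Z\in C_3(G)$ has a filling $\Phi$ with $|\Phi|\leq|Z|(\log v)^{O(1)}$.
\end{lemma}

Such a filling may be improper and may have large load. We repair both defects by introducing free parameters. In $A\oplus\ZZ^r$, call the standard basis vectors of $\ZZ^r$ {\em symbols}. Points of $A$ are {\em old}, and points $a+\xi$, with $a\in A$ and $\xi$ a symbol, are {\em new}. Put $\iota(d)=1$ if $d$ is an involution and $\iota(d)=0$ otherwise.

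\begin{construction}\label{flatten}
Let $A$ be an abelian group and $Z$ a nonempty set of proper triple orbits with a filling $\Phi$. Then, for some $r$, $Z$ has a filling over $A\oplus\ZZ^r$ with $O(|\Phi|)$ terms, written with old and new points, such that
\begin{itemize}
\item[\rm(a)] no symbol occurs twice in a term, and each symbol occurs in $O(\log(2|\Phi|))$ terms;
\item[\rm(b)] for each $d\in A$, the number of terms having two old points with difference $d$ is $O(\deg_Z(d)+\iota(d))$. In particular, there are none if $\deg_Z(d)=\iota(d)=0$.
\end{itemize}
\end{construction}

A {\em twin} is a set $\{T,\overline T\}\subseteq\T$ with $T\neq\overline T$. Its {\em color} is the common image of $T$ and $\overline T$ in $C_3(G/2G)$; there are at most five colors. A {\em link} is the union of two distinct twins of the same color.

\begin{corollary}\label{fill}
Let $1\leq D\leq v$.
\begin{itemize}
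\item[\rm(a)] A divisible subset of $\T$ of load at most $D$ has a proper filling of load at most $D(\log v)^{O(1)}$.
\item[\rm(b)] The members of a family of links of load at most $D$ have proper fillings which together have load $O(D)$.
\end{itemize}
\end{corollary}

\proof For (a), Lemma \ref{short} and Construction \ref{flatten} give a filling over $G\oplus\ZZ^r$ with $M\leq Dv(\log v)^{O(1)}$ terms, each symbol occurring at most $k=O(\log v)$ times.

For (b), let $a,b,a',b'$ be a basis of $\ZZ^4$ and put
$$Z^*=f(a,b)+f(b,a)+f(a+2a',b+2b')+f(b+2b',a+2a').$$
Every link is the image of $Z^*$ under a homomorphism $\ZZ^4\to G$. The chain $Z^*$ has coefficient sum $4$ and $\sigma(Z^*)=0$. Also $\phi(Z^*)=0$ for every invariant two-graph, because $\beta_\phi$ is biadditive. So $Z^*$ is divisible by Lemma \ref{lattice}. Fix a filling of $Z^*$ as in Construction \ref{flatten}; it does not depend on $G$. As $\ZZ^4$ has no involution, its sides between old points are sides of $Z^*$. Take the image of this filling for each link, with separate symbols for different links. We obtain $M=O(Dv)$ terms over a group $G\oplus\ZZ^r$, each symbol occurring at most $k=O(1)$ times.

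In both cases the sides between old points are nonzero and contribute $O(D)$ to the load. We now give the symbols values in $G$, one at a time. This defines a homomorphism onto $G$ which fixes $G$, so it takes fillings to fillings. Within a term, a difference involving a new point is determined when the last of its symbols receives a value $y$, and it then equals $\pm y$ plus a known element. At most $6k$ differences are determined in each step, and at most $12M$ in all. Call an element of $G$ {\em heavy} if it has arisen in this way more than $144kM/v$ times. There are at most $v/(12k)$ heavy elements. Since $6k(v/(12k)+1)<v$, we can choose $y$ so that none of the differences it determines is zero or heavy. The resulting terms are proper and have load $O(D+kM/v+k)$. \qed

\section{Construction of absorbers via octahedra}

In this section, we convert proper fillings, which may have negative terms, into pairs of packings. The two rounds below are invariant versions of the splitting and elimination steps of Keevash \cite{Keevash,Keevash2}.

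Let $\Gamma$ be the group of maps $x\mapsto\pm x+g$ of $G$. The twins correspond to the $\Gamma$-orbits of triples with trivial stabilizer. For $X\subseteq G$ with $|X|\leq7$, call $y$ {\em generic} for $X$ if $y\notin X+X-X$ and $2y\notin X+X$. Since $|G[2]|\leq4$, all but $O(1)$ points are generic.

\begin{lemma}\label{generic}
{\rm(a)} If $y$ is generic for $X$, then the orbits $[x,x',y]$, where $\{x,x'\}$ runs over the $2$-subsets of $X$, belong to pairwise different twins. None of these twins contains the orbit of a triple of $X$.

{\rm(b)} If $x\neq x'$ and $F$ is a set of triple orbits of load $D$, then $[x,x',y]\in F$ for at most $6D$ points $y$.
\end{lemma}

\proof (a) We have $y\notin X$, and $\{x,x'\}$ is the only pair in $\{x,x',y\}$ with difference in $X-X$. So no element of $\Gamma$ maps this triple into $X$, and one which maps it to a triple of the same form must fix $y$. Such an element is the identity or $z\mapsto2y-z$, and the latter would give $2y\in X+X$.

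(b) At most $D$ members of $F$ have the side $\pm(x-x')$. In a representative of each, at most six ordered pairs can be translated to $(x,x')$. \qed

\begin{construction}\label{absorber}
Let $1\leq D\leq v/\log v$, and let $F\subseteq\T$ be symmetric and of load at most $D$. Suppose that $Z_1,\ldots,Z_k\subseteq F$ have proper fillings $\Phi_1,\ldots,\Phi_k$ which together have load at most $D$. Then there are sets $Y_j\subseteq\T\setminus F$ such that $Y_j$ and $Y_j\cup Z_j$ are decomposable for every $j$, the sets $Y_1,\overline{Y_1},\ldots,Y_k,\overline{Y_k}$ are pairwise disjoint, and their union has load $O(D)$.
\end{construction}

\proof An {\em octahedron} consists of four pairs of points $(x_i,y_i)$, $1\leq i\leq4$. Its triples and quadruples are those using at most one point of each pair. A quadruple is even or odd according to the number of points $y_i$ in it. Each of the $32$ triples lies in exactly one even and one odd quadruple.

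For each $j$ we maintain chains $P^+,P^-,N,Y_j$ with nonnegative coefficients such that
$$\partial P^+=Z_j+N+Y_j,\qquad \partial P^-=N+Y_j .$$
Initially $P^+$ and $P^-$ are the positive and negative parts of $\Phi_j$, $N=\partial P^-$ and $Y_j=0$.

{\em Round 1.} Extend each term $[x_1,x_2,x_3,x_4]$ of the initial $P^\pm$ to an octahedron by choosing $y_1,\ldots,y_4$. Replace the term by the eight odd quadruples, and add the seven other even quadruples to $P^\mp$. Add to $Y_j$ the $28$ triples containing a chosen point. The equations are preserved. Each triple of the original term now lies in its own odd quadruple, which we call its {\em carrier}.

{\em Round 2.} For each term $[x_1,x_2,x_3]$ of $N$, select a carrier of this orbit in $P^+$ and one in $P^-$. By the initial equations, this can be done without using a carrier twice. Write them as $[x_1,x_2,x_3,x_4]$ and $[x_1,x_2,x_3,y_4]$, and complete an octahedron by choosing $y_1,y_2,y_3$. Among its other $14$ quadruples, put the seven odd ones in $P^+$ and the seven even ones in $P^-$, in place of the two carriers. Delete the term from $N$, and add to $Y_j$ the $25$ triples containing a chosen point. Again the equations are preserved, and at the end $N=0$.

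It remains to choose the points so that all added triples, over all $j$, belong to different twins outside $F$ and have load $O(D)$. We carry out Round 1 for all $j$ and then Round 2. If Round 1 succeeds, then $x_4\neq y_4$ in Round 2, because $[x_1,x_2,x_4]$ and $[x_1,x_2,y_4]$ were added in different octahedra.

In either round, the given quadruples have load $O(D)$; for Round 2 this follows from the bound below for Round 1. So there are $M=O(Dv)$ octahedra. Call $d$ {\em heavy} if, in more than $800M/v$ completed octahedra of the round, $\pm d$ is the difference between a chosen point and an earlier point. At most $56v/800$ elements are heavy. Choose the points one at a time. If $X$ is the set of earlier points of the current octahedron, we require of the next point $y$ that
\begin{itemize}
\item $y$ is generic for $X$, and no $y-x$ with $x\in X$ is heavy;
\item no triple of the octahedron completed by $y$ has its orbit in $F$ or in a twin already used.
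\end{itemize}
By the first rule, each side occurs in the quadruples of at most $800M/v+1+O(D)=O(D)$ octahedra. Hence the used twins always have load $O(D)$. The first rule excludes at most $7\cdot56v/800+O(1)<v/2$ points, and by Lemma \ref{generic}(b) the second excludes $O(D)=o(v)$. So a choice is always possible. By Lemma \ref{generic}(a), the triples completed by the same point belong to different twins. \qed

\section{Construction of strictly $\ZZ_m\times\ZZ_n$-invariant packings with a prescribed leave}

In this section, we prove that (L1)--(L4) characterize the leaves of small load. Put $\eta=1/1600$. We use the case $r=4$, $\delta=1/2$ of a theorem of Ehard, Glock and Joos.

\begin{theorem}{\rm\cite[Theorem 1.2]{EGJ}}\label{egj}
Let $\Delta$ be sufficiently large. Consider a $4$-uniform hypergraph with edge set $E$, degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and $|E|\leq\exp(\Delta^{\eta^2})$. Given at most $\exp(\Delta^{\eta^2})$ weight functions $\omega:E\to\mathbb R_{\geq0}$ with $\omega(E)\geq\Delta^{3/2}\max\omega$, there is a matching $\mathcal M$ such that $\omega(\mathcal M)\geq(1-\Delta^{-\eta})\omega(E)/\Delta$ for all of them.
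\end{theorem}

\begin{lemma}\label{nibble}
Let $U$ be a union of twins such that $\T\setminus U$ has load at most $v/\log v$. Then $U$ has a symmetric decomposable subset whose complement in $U$ has load $O(v^{1-\eta})$.
\end{lemma}

\proof A {\em $k$-clique} is a $k$-subset of $G$ all of whose triples have their orbits in $U$. By Lemma \ref{generic}, a $3$-clique $T$ lies in $(1-\delta_T)v$ $4$-cliques and in $N_T=(1-o(1))v^4/24$ $7$-cliques, where $\delta_T=o(1)$ uniformly in $T$.

We first make the degrees equal, as in the boost lemma of \cite{GKLO}. The inclusion matrix of triples against quadruples of a $7$-set is nonsingular \cite{Gottlieb}. So for each $7$-clique $X\supset T$ there is a unique function $\psi_{T,X}$ on the quadruples of $X$ whose sum over the quadruples containing $T$ is $1$, and whose sum over those containing any other triple is $0$. Its values are $O(1)$. For a $4$-clique $B$ put
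$$\rho(B)=\frac1v+\sum_{X\supset B}\ \sum_{T\subset X}\frac{\delta_T}{N_T}\,\psi_{T,X}(B).$$
Then $\rho$ is $\Gamma$-invariant and $\sum_{B\supset T}\rho(B)=1$ for every $3$-clique $T$. The double sum has $O(v^3)$ terms, each $o(v^{-4})$, so $0\leq\rho\leq2/v$.

Call a $4$-clique {\em good} if its triples belong to four different twins, and every $4$-clique with the same four twins is in its $\Gamma$-orbit. We claim that a $4$-clique $T\cup\{y\}$, with $y$ generic for $T=\{x_1,x_2,x_3\}$, is good. Its twins are different by Lemma \ref{generic}(a). Another clique with these twins can be moved by $\Gamma$ to the form $T\cup\{y'\}$. Since the orbit of $T$ is not symmetric, its three sides are distinct and at most one is an involution. By genericity, $\{x_i,x_j\}$ is the only pair of $T\cup\{y\}$ with difference $\pm(x_i-x_j)$. So some element of $\Gamma$ preserves $\{x_i,x_j\}$ and sends $y'$ to $y$. If $x_i-x_j$ is not an involution, this gives $y'\in\{y,x_i+x_j-y\}$. As this holds for two different pairs, $y'=y$.

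Form a hypergraph whose vertices are the twins in $U$ and whose edges are the sets of twins of good cliques. The edges through the twin of $T$ correspond bijectively to the good cliques containing $T$, so their total $\rho$-weight is $1-O(1/v)$. Codegrees are at most $36$ by Lemma \ref{generic}(b). Keep each edge independently with probability $v\rho/2$. By Chernoff's bound, there is an outcome in which every degree is within $v^{2/3}$ of $v/2$. Put $\Delta=v/2+v^{2/3}$.

For $d\neq0$, the number $n_d$ of vertices with side $\pm d$ is between $v/13$ and $v$, again by Lemma \ref{generic}(b). Let $\omega_d$ count these vertices in an edge. Then $\max\omega_d\leq4$ and $\omega_d(E)\geq n_d(v/2-v^{2/3})$. Theorem \ref{egj} gives a matching which, for every $d$, misses only $O(v^{1-\eta})$ of them. For each of its edges, take the translation orbits of a corresponding clique $B$ and of $-B$. Together they cover its four twins exactly. \qed

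\begin{theorem}\label{decomp}
Let $v$ be sufficiently large and let $L\subseteq\T$ have load at most $\sqrt v$. Then $L$ is the leave of an $(m,n,4,2)$-OOSPC if and only if it satisfies {\rm(L1)--(L4)}.
\end{theorem}

\proof By Corollary \ref{leave}, we must show that if $\T\setminus L$ is divisible, then it is decomposable. The {\em type} of a twin is its value under $\phi_0$. By Lemma \ref{twograph}, the type is determined by the color. A twin has no odd side, and $\sigma$ vanishes on it. So Theorem \ref{criterion} gives:
\begin{equation}\label{parity}
\text{a union of twins is divisible if and only if it has an even number of twins of each type.}
\end{equation}

{\em Step 1: reduction to twins.} Let $F$ consist of $L$, $\overline L$, all symmetric orbits in $\T$, and at most two further twins, chosen by (\ref{parity}) so that $\T\setminus F$ is divisible. The symmetric orbits have load $O(1)$, so $F$ has load $O(\sqrt v)$. The set $Z=F\setminus L$ is divisible. By Corollary \ref{fill}(a) and Construction \ref{absorber}, there is $Y\subseteq\T\setminus F$, disjoint from $\overline Y$, such that $Z\cup Y$ and $Y$ are decomposable. Then $\overline Y$ is decomposable too. It remains to decompose
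$$U=\T\setminus(F\cup Y\cup\overline Y).$$
This is a divisible union of twins, and $\T\setminus U$ has load at most $\sqrt v(\log v)^{O(1)}$.

{\em Step 2: the reserve.} Let $p=v^{-\eta/8}$. Independently, put each twin of $U$ into a set $R$ with probability $p$, into a set $R^*$ with probability $3p$, and otherwise into neither. With high probability the following hold.
\begin{itemize}
\item[(R1)] The twins in $R\cup R^*$ have load $O(pv)$.
\item[(R2)] In every color, $R^*$ has at least twice as many twins as $R$.
\item[(R3)] For every $3$-subset $\{x_1,x_2,x_3\}$ of $G$ there are $\Omega(p^3v)$ points $y$ such that the orbits $[x_i,x_j,y]$, $i<j$, belong to three different twins of $R$.
\end{itemize}
Indeed, at most $v$ twins have a given side. Each color is the image of $f(a,b)$ for at least $v^2/16$ pairs $(a,b)$, so $U$ has $\Omega(v^2)$ twins of each color. In (R3), all but $o(v)$ points $y$ give three different twins of $U$, and each twin arises from at most $36$ points. So there are $\Omega(v)$ points giving pairwise disjoint sets of three twins, and hence independent events. Chernoff's bound and a union bound now give (R1)--(R3). Fix such $R$ and $R^*$.

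{\em Step 3: the absorbers.} For each type, list the twins of $R$ of that type as $r_1,\ldots,r_k$, with twins of equal color consecutive. By (R2), choose distinct $u_1,\ldots,u_{2k}\in R^*$ such that $u_{2i-1}$ and $u_{2i}$ have the color of $r_i$. Take the path $u_1u_2\cdots u_{2k}$ and join $r_i$ to $u_{2i-1}$ and $u_{2i}$. Let $H$ be the union of these graphs over the types.

Suppose that $R'\subseteq R$ has an even number of twins of each type. Then $H-(R\setminus R')$ has a perfect matching. To see this, split the members of $R'$ of each type into consecutive pairs $r_i,r_j$, $i<j$. Match $r_i$ with $u_{2i-1}$ and $r_j$ with $u_{2j}$. What remains consists of paths with even numbers of vertices.

For an edge $\varepsilon$ of $H$, let $Z_\varepsilon$ be the union of its two twins. These sets are divisible by (\ref{parity}), and all but at most four of them are links. Since $H$ has maximum degree $3$, together they have load $O(pv)$. By Corollary \ref{fill}, they have proper fillings which together have load $O(pv)$. Apply Construction \ref{absorber}, forbidding $\T\setminus U$ and all twins of $H$. We obtain pairwise disjoint sets $Y_\varepsilon,\overline{Y_\varepsilon}\subseteq U$, whose union has load $O(pv)$, such that $Y_\varepsilon$, $\overline{Y_\varepsilon}$ and $Y_\varepsilon\cup Z_\varepsilon$ are decomposable.

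{\em Step 4: covering the rest.} Let $U'$ be obtained from $U$ by deleting the twins of $H$ and all the sets $Y_\varepsilon,\overline{Y_\varepsilon}$. Lemma \ref{nibble} decomposes $U'$ except for a union of twins of load $O(p^8v)$. We treat these $O(p^8v^2)$ twins one at a time. If the current twin contains $[x_1,x_2,x_3]$, choose $y$ as in (R3), and take $[x_1,x_2,x_3,y]$ and its negative. These cover the current twin and three twins of $R$. We require that the three twins are unused, and that no $\pm(y-x_i)$ has occurred in this role in more than $p^4v$ earlier steps. The second rule excludes $O(p^8v^2/(p^4v))=O(p^4v)$ points. It keeps the load of the used twins at $O(p^4v)$, so the first rule also excludes $O(p^4v)$ points. By (R3), a choice is always possible.

{\em Step 5: absorption.} Let $R'$ be the set of unused twins of $R$. The union of the twins of $H-(R\setminus R')$ is obtained from $U$ by removing disjoint decomposable sets, so it is divisible. The number of twins $u_i$ of each type is even. By (\ref{parity}), the same is true of $R'$. Take a perfect matching of $H-(R\setminus R')$. Decompose $Y_\varepsilon\cup Z_\varepsilon$ for its edges, $Y_\varepsilon$ for all other edges of $H$, and $\overline{Y_\varepsilon}$ for all edges of $H$. This completes a decomposition of $U$. \qed

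\section{New optimal $(m,n,4,2)$-OOSPCs}

In this section, we construct leaves of the size allowed by Theorem \ref{upper} and apply Theorem \ref{decomp}. Note that $n\geq\sqrt v$ is large.

\begin{lemma}\label{even}
If $v$ is even and sufficiently large, then some $L\subseteq\T$ of size $|\T|-4(J-\mu(m,n))\leq7$ satisfies {\rm(L1)--(L4)}.
\end{lemma}

\proof Let $h=(m/2,0)$ if $m$ is even and $h=(0,n/2)$ otherwise. Let $a=(0,1)$ if $v\equiv8\pmod{16}$ and $a=(0,2)$ otherwise. Let $L$ consist of
\begin{itemize}
\item one orbit $f(t+h,t+h)$ for each of the $s$ pairs $\pm t$ of order $3$;
\item the orbit $I$, if $4\mid v$;
\item the twin $\{f(a,h),f(h,a)\}$, if $v\equiv0,6\pmod8$.
\end{itemize}
The only odd side of $f(t+h,t+h)$ is $\pm t$, so (L2) holds. Each item has $\sigma=0$, which gives (L3). When (L4) applies, $f(t+h,t+h)$ has an improper image in $P$, and the twin has type $a_2m/2\equiv v/8\pmod2$. So (L4) holds. For $v\equiv0,2,4,6\pmod8$, the size of $L$ is $s+3,s,s+1,s+2$, respectively. By (\ref{ell}), this is $\ell+4\mu(m,n)$ except in the following three cases. In all of them $s=4$, and we choose another $L$. Write $t_1,t_2$ for a basis of $G[3]$ and $t=t_2-t_1$.

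Case 1: $v\equiv54\pmod{216}$. Since $9\mid n$, we can choose the basis with $t\in3G$. Take
$$L=\{f(t_1,t_2),\ f(t+h,t+h)\}.$$

Case 2: $m$ is even and $432\mid v$. Take the two orbits of Case 1 together with $I$. Here $\phi_0(L)=\phi_0(I)$ and $v/8$ is even, so (L4) holds.

Case 3: $m$ is odd and $8\mid v$. With $q=(0,n/4)$, take
$$L=\{f(t_1,t_2),\ f(t,h),\ f(t+q,t+q)\}.$$
The second orbit has sides $\pm t$, $h$ and $\pm(t+h)$, and the odd side of the third is $\pm(t+h)$. Also $\sigma(L)=t+2t+3G=0$.

In each case (L2)--(L4) hold and $|L|=\ell+4\mu(m,n)$, which gives (L1). \qed

For odd $v$ we use two known results on triple systems. The first is the existence of cyclic Steiner triple systems of order $3$ modulo $6$. The second is part of the determination of $\Theta(m,n,3,1)$.

\begin{lemma}\label{triples}
{\rm(a) \cite{Peltesohn}} If $u\equiv3\pmod6$ and $u\neq9$, there is a set of triple orbits of $\ZZ_u$ whose sides are the pairs $\pm d$ with $3d\neq0$, each occurring once.

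{\rm(b) \cite{PC}} If $\gcd(v,6)=1$, there are $\lfloor(v-1)/6\rfloor$ proper triple orbits of $\ZZ_m\times\ZZ_n$ whose sides are all distinct.
\end{lemma}

\begin{lemma}\label{odd}
If $v$ is odd and sufficiently large, then some $L\subseteq\T$ of size $|\T|-4J$ and load at most $3$ satisfies {\rm(L1)--(L4)}. If $v\equiv1,3\pmod6$, its sides are the pairs $\pm d$ with $3d\neq0$, each occurring once.
\end{lemma}

\proof Condition (L4) is void, and so is (L3) when $3\nmid v$. If $v\equiv1\pmod6$, take the $(v-1)/6=|\T|-4J$ orbits of Lemma \ref{triples}(b). If $v\equiv5\pmod6$, these orbits miss two sides $\pm a$ and $\pm b$. Add $f(x,y)$ and $f(x,-y)$, where $x+y=a$ and $x-y=b$. Then (L2) holds and $|L|=(v+7)/6=|\T|-4J$.

Let $v\equiv3\pmod6$. A set $L$ with the stated sides has $(v-1-2s)/6=|\T|-4J$ members, so we need such a set with $\sigma(L)=0$. For an abelian group $K$ of odd order, {\em lift} each orbit $f(a,b)$ of Lemma \ref{triples}(a) to the orbits $f((x,a),(x,b))$, $x\in K$, of $K\times\ZZ_u$. The lifts have every pair $\pm d$ outside $K\times\ZZ_u[3]$ as a side exactly once. The $|K|$ lifts of one orbit have the same value of $\sigma$, so their total is zero if $3$ divides $|K|$.

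Lifting with $K=\ZZ_m$ and $u=n$ leaves only the sides in a subgroup isomorphic to $\ZZ_m\times\ZZ_3$. If $3\mid m$ and $m\neq9$, lift again with $K=\ZZ_3$ and $u=m$. If $m=9$, use $f((x,1),(x,2))$ for $x=1,4,7$; these three orbits have the same value of $\sigma$. In both cases $\sigma(L)=0$.

If $3\nmid m$, the subgroup is cyclic of order $3m\neq9$, and we apply Lemma \ref{triples}(a) to it. Now $G/3G\cong\ZZ_3$. An orbit with $\sigma\neq0$ has exactly two sides outside $3G$, and an orbit with $\sigma=0$ has none or three. The number of sides of $L$ outside $3G$ is $v/3$ if $9\mid v$ and $v/3-1$ otherwise, so it is not $2$ modulo $3$. Hence the number of $T\in L$ with $\sigma(T)\neq0$ is not one. Replacing $T$ by $\overline T$ keeps its sides and changes the sign of $\sigma(T)$. Two or more nonzero elements of $\ZZ_3$ can always be given signs so as to sum to zero, so we can arrange $\sigma(L)=0$. \qed

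\noindent{\bf Proof of Theorem \ref{main} \ } The upper bound is Theorem \ref{upper}. For large $v$, the sets in Lemmas \ref{even} and \ref{odd} are leaves by Theorem \ref{decomp}. By Lemma \ref{equiv}, the corresponding codes have $J-\mu(m,n)$ codewords. \qed

\begin{corollary}
For all sufficiently large $v$, an optimal $(v,4,2)$-OOC has $J(1,v,4,2)-1$ codewords if $24\mid v$, and $J(1,v,4,2)$ codewords otherwise.
\end{corollary}

An SQS$(v)$ is a family of $4$-subsets of a $v$-set covering each triple exactly once. It is {\em cyclic} if it is invariant under a regular action of $\ZZ_v$, and {\em strictly cyclic} if moreover all block orbits have length $v$. An SQS$(v+1)$ is {\em rotational} if it has an automorphism consisting of a fixed point and a $v$-cycle. The congruences in the next corollary are well known to be necessary.

\begin{corollary}\label{sqs}
Let $v=mn$ be sufficiently large.
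\begin{itemize}
\item[\rm(a)] If $v\equiv2,4\pmod6$, there is an SQS$(v)$ with $\ZZ_m\times\ZZ_n$ as a point-regular automorphism group. In particular, there is a cyclic SQS$(v)$.
\item[\rm(b)] If $v\equiv2,10\pmod{24}$, there is a strictly cyclic SQS$(v)$.
\item[\rm(c)] If $v\equiv1,3\pmod6$, there is a rotational SQS$(v+1)$.
\end{itemize}
\end{corollary}

\proof Start with all translates of the codewords constructed above. In (a) we have $s=0$. If $I$ is in the leave, add the cosets of the corresponding subgroup of order $4$. If the twin $\{f(a,h),f(h,a)\}$ is in the leave, add the $v/2$ distinct translates of $\{0,h,a,a+h\}$. For (b) and (c), take $m=1$. In (b) the leave is empty. In (c), by Lemma \ref{odd}, the uncovered triples (including the short orbit when $3\mid v$) cover each pair exactly once. Adjoin a fixed point $\infty$ to each of them. \qed

\section{Concluding Remark}

Table I lists the size of an optimal $(m,n,4,2)$-OOSPC for $v=mn\geq v_0$, with $g=\gcd(m,n)$.

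\begin{center}
{\footnotesize Table I\\ Sizes of optimal $(m,n,4,2)$-OOSPCs for large $mn$}

\smallskip
\begin{tabular}{|l|c|c|}
\hline
Conditions & Size & Source of upper bound\\ \hline
$v$ odd & $J$ & \cite{Johnson}\\ \hline
$3\nmid g$, $v$ even, $24\nmid v$ & $J$ & \cite{Johnson}\\ \hline
$3\nmid g$, $24\mid v$ & $J-1$ & \cite{Sawa}\\ \hline
$3\mid g$, $v\equiv18,36\pmod{72}$ & $J-1$ & \cite{CJL}\\ \hline
$3\mid g$, $v\equiv54\pmod{216}$ & $J$ & \cite{Johnson}\\ \hline
$3\mid g$, $v\equiv126,198\pmod{216}$ & $J-1$ & Theorem \ref{upper}\\ \hline
$3\mid g$, $72\mid v$, and either $g$ odd or $432\mid v$ & $J-1$ & \cite{Sawa}\\ \hline
$6\mid g$, $72\mid v$, $432\nmid v$ & $J-2$ & Theorem \ref{upper}\\ \hline
\end{tabular}
\end{center}

We have not computed $v_0$, and the value given by the proof is far beyond the reach of a computer search. Some threshold is needed, since $\Theta(1,n,4,2)=J-1$ for $n=9,12,13$; see \cite{FCJ,CJL}. Finding all the small exceptions remains open, and for this purpose explicit constructions such as those in \cite{CJL,LF} are still needed.

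\bigskip
\centerline{\bf APPENDIX A}
\medskip

{\em Proof of Lemma \ref{short}}: Call a quantity {\em small} if it is at most $(\log v)^{O(1)}$. Vectors of $\ZZ^2$ which appear as arguments of $e$ or $f$ are reduced to $G$. Let
$$S=\{(2^i,0),(0,2^i):1\leq2^i\leq2v\}\subset\ZZ^2.$$
For a word $w=t_1\cdots t_k$ over $S$ with partial sums $p_0=0,p_1,\ldots,p_k$, put $F(w)=\sum_{i=1}^kf(p_{i-1},t_i)$. For an integer vector $a\in[0,2v]^2$, let $w_a$ be its binary expansion, written as a word in a fixed order of the letters, and put $F(a)=F(w_a)$. Let $\K$ be the set consisting of $e(0)$, the orbits $e(\pm t)$ and $f(t,t')$ with $t,t'\in S$, and the terms of $F((m,0))$ and $F((0,n))$. Then $|\K|=O(\log^2v)$.

Write $W\approx W'$ if $W-W'-\partial\Phi\in\ZZ\K$ for some $\Phi$ with $|\Phi|$ small. Below there are boundedly many stages, and each adds a small number of earlier relations, so all exponents are absolute.

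(1) Since $[0,-t,b]=[0,t,b+t]$, equation (\ref{double}) gives
$$\partial[0,0,-t,b]-\partial[0,0,t,b+t]=e(-t)+e(b)-e(t)-e(b+t).$$
So $e(b+t)\approx e(b)$ for $t\in S$. Following the binary expansion, $e(b)\approx0$ for all $b\in G$. By (\ref{double}), $2T\approx0$ for every triple orbit $T$. Hence the signs in (\ref{cocycle}) may be changed freely.

(2) For $t,t'\in S$, equation (\ref{cocycle}) gives $f(p,t)+f(p+t,t')\approx f(p,t+t')$. So $F(w)$ is unchanged up to $\approx$ when two adjacent letters are swapped, or when $tt$ is replaced by a letter $2t\in S$. If $a,b,a+b\in[0,2v]^2$, then $O(\log^2v)$ such moves turn $w_aw_b$ into $w_{a+b}$. On the other hand, for the letters and partial sums of $w_b$, equation (\ref{cocycle}) gives
$$f(a+p_{i-1},t_i)\approx f(p_{i-1},t_i)+f(a,p_i)-f(a,p_{i-1}).$$
Summing over $i$ yields $F(w_aw_b)\approx F(a)+F(b)+f(a,b)$. Therefore
$$f(a,b)\approx F(a)+F(b)+F(a+b).$$
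For $b=(m,0)$ or $(0,n)$, the orbit $f(a,b)$ is improper and $F(b)\in\ZZ\K$, so $F(a+b)\approx F(a)$. Define $F$ on $G$ by using representatives in $[0,m)\times[0,n)$. The last display then holds for all $a,b\in G$. As $F(0)=0$, taking $b=-a$ gives $F(-a)\approx F(a)$. Thus $T\approx\sum_d\deg_T(d)F(d)$ for every triple orbit $T$, where $d$ runs over fixed representatives of the nonzero pairs $\pm d$.

(3) By (1) and (2), we can fix chains $\alpha(T),\gamma(d)\in C_4(G)$ of small size such that
$$T-\sum_d\deg_T(d)F(d)-\partial\alpha(T)\in\ZZ\K,\qquad 2F(d)-\partial\gamma(d)\in\ZZ\K.$$
Extend $\alpha$ linearly. A divisible chain $W$ has no odd side, so we may define
$$Q(W)=\alpha(W)+\sum_d\tfrac12\deg_W(d)\gamma(d),\qquad \pi(W)=W-\partial Q(W)\in\ZZ\K.$$
These maps are additive, and $|Q(W)|\leq|W|(\log v)^{O(1)}$. The image of $\pi$ is generated by the chains $\pi(\partial B)=\partial(B-Q(\partial B))$, where $B$ is a quadruple orbit, and each of these has a small filling. A strictly increasing chain of subgroups of $\ZZ\K/12\ZZ\K$ has at most $3|\K|$ steps. So at most $3|\K|$ of these generators suffice to generate the image of $\pi$ modulo $12\ZZ\K$. Using coefficients between $0$ and $11$, we obtain $\pi(Z)=\partial\Psi+12W$ with $|\Psi|$ small and $W\in\ZZ\K$. Thus
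$$Z=\partial(Q(Z)+\Psi)+12W,\qquad 12|W|\leq|Z|+4|Q(Z)|+4|\Psi|.$$
Finally, $12W$ has a filling with at most $11|W|$ terms, because
$$12[0,a,b]=\partial\big(6[0,0,a,b]-2[0,0,0,a]-2[0,0,0,b]+[0,0,0,0]\big).$$
This proves the lemma for $Z\neq0$, and the case $Z=0$ is trivial. \qed

\bigskip
\centerline{\bf APPENDIX B}
\medskip

{\em Proof of Construction \ref{flatten}}: Regard each old or new point as a commuting variable and each multiset as a monomial. Then $\partial$ is the derivation which sends every variable to $1$. In particular, a product of factors killed by $\partial$ is killed by $\partial$. We identify two terms of the filling when they differ by a translation from $A$. A {\em fresh} point is a symbol not used before. We modify $\Phi$ in three steps, none of which changes $\partial\Phi$.

(1) {\em Terms with four old points.} From each term $\pm x_1x_2x_3x_4$ subtract $\pm\prod_{i=1}^4(x_i-y_i)$, with $y_1,\ldots,y_4$ fresh. No term with four old points remains.

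(2) {\em Terms with three old points.} The signs of the terms whose old part has orbit $T$ sum to the coefficient of $T$ in $Z$. Pair off such terms with opposite signs, leaving one positive term if $T\in Z$ and none otherwise. After translation, a pair has the form $x_1x_2x_3(y-y')$. Subtract $(y-y')\prod_{i=1}^3(x_i-y_i)$, with $y_1,y_2,y_3$ fresh. Now exactly one term with three old points remains for each $T\in Z$. There are $O(|\Phi|)$ terms in all, each symbol occurs $O(1)$ times, and no symbol occurs twice in a term.

(3) {\em Terms with two old points.} Fix a pair $\pm d$ in $A$, possibly zero, and let $x,x'$ be the variables of the points $0,d$. After translation, the terms whose old part has orbit $[0,d]$ sum to $xx'H$. Here $H$ is a quadratic form in new points, which we view as a loopless multigraph with signed edges. The part of $\partial\Phi$ with old part $[0,d]$ and one new point is $xx'(\partial H+\lambda)$, where $\lambda$ is a sum of $\deg_Z(d)$ new points coming from the terms left in (2). This part is zero modulo translation, since $Z$ involves only old points.

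If $d$ is not an involution, no nonzero translation fixes $xx'$, so $\partial H=-\lambda$. If $d$ is an involution, let $\tau$ be translation by $d$. The terms of $\partial H+\lambda$ can then be grouped as $\sum_{i=1}^k(y_i-\tau y_i)$. For every odd $i<k$, subtract $(1-\tau)\big(z(y_i-\tau y_{i+1})\big)$ from $H$, with $z$ fresh. This does not change $xx'H$ modulo translation, and it removes the summands with indices $i$ and $i+1$. So in both cases
$$|\partial H|\leq\deg_Z(d)+2\iota(d),$$
and the bounds at the end of (2) still hold after this has been done for all $d$.

At each vertex of $H$, pair positive with negative edges as far as possible. This splits $H$ into trails with alternating signs. Exactly $|\partial H|/2$ of them have unpaired ends, and the others are closed and of even length. Four consecutive edges of a trail can be replaced by two as follows. With $z$ fresh, put
$$\Omega=\pm\big((y_0y_1-y_1y_2+y_2y_3-y_3y_4)-(y_0z-zy_4)\big),$$
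where the sign is that of the first of the four edges. Then $\partial\Omega=0$. Subtract $(x-u)(x'-u')\Omega$ from $\Phi$, with $u,u'$ fresh. This makes the replacement in $H$ and creates $18$ further terms, each with at most one old point and no repeated symbol. The trail is still alternating and has the same ends.

We proceed in passes. In one pass, shorten $\lfloor l/4\rfloor$ edge-disjoint segments of each trail of length $l$. After $O(\log(2|\Phi|))$ passes, every trail has length at most $3$. A closed trail has then become $yz-zy=0$. So at most $3|\partial H|/2$ edges remain, which together with (2) proves (b).

Each replacement reduces the number of edges by two, so over all $d$ there are $O(|\Phi|)$ replacements. The number of edge ends carrying a given symbol, over all the graphs $H$, is $O(1)$ at the start or when the symbol is created, and never increases afterwards. Hence each symbol enters $O(1)$ further terms in each pass. This proves (a). \qed

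\begin{thebibliography}{99}

\bibitem{Cameron} P. J. Cameron, Cohomological aspects of two-graphs, Math. Z. 157 (1977), 101--119.

\bibitem{Chee} Y. M. Chee, A $G$-invariant Erd\H{o}s--Hanani theorem with applications to optical orthogonal and constant-weight codes, arXiv:2610.10973.

\bibitem{CJL} J. Chen, L. Ji and Y. Li, Combinatorial constructions of optimal $(m,n,4,2)$ optical orthogonal signature pattern codes, arXiv:1511.09289.

\bibitem{CJL2} J. Chen, L. Ji and Y. Li, New optical orthogonal signature pattern codes with maximum collision parameter 2 and weight 4, Des. Codes Cryptogr. 85 (2017), 299--318.

\bibitem{DP} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.

\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, Combin. Probab. Comput. 29 (2020), 868--885; arXiv:1907.09946.

\bibitem{FCJ} T. Feng, Y. Chang and L. Ji, Constructions for strictly cyclic 3-designs and applications to optimal OOCs with $\lambda=2$, J. Combin. Theory Ser. A 115 (2008), 1527--1551.

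\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, Mem. Amer. Math. Soc. 284 (2023), no. 1406.

\bibitem{Gottlieb} D. H. Gottlieb, A certain class of incidence matrices, Proc. Amer. Math. Soc. 17 (1966), 1233--1237.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, J. Combin. Theory Ser. A 15 (1973), 75--90.

\bibitem{Johnson} S. M. Johnson, A new upper bound for error-correcting codes, IRE Trans. Inform. Theory 8 (1962), 203--207.

\bibitem{Keevash} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{Keevash2} P. Keevash, A short proof of the existence of designs, arXiv:2411.18291.

\bibitem{Kitayama} K. Kitayama, Novel spatial spread spectrum based fiber optic CDMA networks for image transmission, IEEE J. Sel. Areas Commun. 12 (1994), 762--772.

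\bibitem{Kohler} E. K\"ohler, Zyklische Quadrupelsysteme, Abh. Math. Sem. Univ. Hamburg 48 (1979), 1--24.

\bibitem{LF} H. Liu and T. Feng, The existence of symmetric cyclic Steiner quadruple systems, arXiv:2610.25951.

\bibitem{PC} R. Pan and Y. Chang, $(m,n,3,1)$ optical orthogonal signature pattern codes with maximum possible size, IEEE Trans. Inform. Theory 61 (2015), 1139--1148.

\bibitem{Peltesohn} R. Peltesohn, Eine L\"osung der beiden Heffterschen Differenzenprobleme, Compositio Math. 6 (1939), 251--257.

\bibitem{Sawa} M. Sawa, Optical orthogonal signature pattern codes with maximum collision parameter 2 and weight 4, IEEE Trans. Inform. Theory 56 (2010), 3613--3620.

\bibitem{Wilson} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, Utilitas Math. 4 (1973), 207--215.

\end{thebibliography}

\end{document}
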